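\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,natbib}
\setlist[enumerate]{label=(\roman*), leftmargin=*}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{tr}}
\newcommand{\vecop}{\mathrm{vec}}
\newcommand{\bth}{\bm\theta}
\newcommand{\bph}{\bm\phi}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Local Optima of the GARCH Quasi-Likelihood: Existence, Location and Globally Convergent Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
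GARCH models are fitted by local numerical search, but the standard consistency theory concerns the global optimum of the Gaussian quasi-likelihood. Local search would be safe in large samples if the limiting criterion had no other local optimum. This property has been known for ARMA models since 1974. We show that it fails for GARCH. A correctly specified GARCH$(1,1)$ model can have any number of spurious local optima inside the covariance-stationary region, and they persist in all large samples. The innovations can be a finite normal scale mixture arbitrarily close to the standard normal law, and the returns can have finite moments of any prescribed order. We then locate these optima. For every innovation law, each spurious stationary point understates the GARCH coefficient $\beta$, so the quasi-maximum likelihood estimator is eventually the stationary point with the largest $\beta$. Finally, we construct a weighted criterion that has a single stationary point in large samples. Gradient descent on this criterion, followed by gradient descent on the quasi-likelihood, reaches the estimator at a geometric rate from every starting value. The last two results need only a fractional moment of the returns and cover multivariate models with scalar persistence, including the scalar BEKK model.
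\end{abstract}

\section{Introduction}

Volatility forecasts are routine inputs to risk management, derivative pricing and portfolio choice. Many of them come from the GARCH model of \citet{engle1982} and \citet{bollerslev1986}, or from multivariate versions such as the BEKK model of \citet{engle1995}. The parameters are usually estimated by Gaussian quasi-maximum likelihood, which leaves the innovation law unspecified. The criterion is not convex, and software optimizes it by local search. This raises a basic question. If the model is correct and the sample is long, must every local optimum be close to the true parameter?

The existing work falls into three groups. The first studies the global optimum, that is, the quasi-maximum likelihood estimator (QMLE). Building on \citet{lee1994} and \citet{lumsdaine1996}, its consistency and asymptotic normality were proved under weak conditions by \citet{berkes2003} and \citet{francq2004}; see \citet{comte2003} for BEKK models. These results say nothing about other local optima. The second group studies the optimization itself. \citet{zumbach2000} and \citet{doornik2008} document numerical difficulties and multiple modes in finite samples. \citet{gerencser2012} analyze a recursive estimator under a stability condition on the associated differential equation, and \citet{werge2022} establish local strong convexity of the criterion. The third group avoids the search. For example, \citet{kristensen2006} give a closed-form estimator based on the autocorrelations of squared returns, at the price of a finite fourth moment. To our knowledge, no earlier result decides the question, even for GARCH$(1,1)$.

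For linear time series the answer is classical. \citet{astrom1974} proved that the limiting likelihood of a correctly specified ARMA model has no spurious local optimum. Related convergence results rest on the positive realness of a ratio of lag polynomials \citep{ljung1977,hardt2018}. Since squared GARCH returns have an ARMA representation, one might expect the same conclusion. However, the quasi-likelihood divides each prediction error by the fitted variance. These random, parameter-dependent weights invalidate the frequency-domain arguments.

This paper makes three contributions.

The first and main contribution is a negative answer. For every $K$, we construct a GARCH$(1,1)$ process whose limiting quasi-likelihood has at least $K$ spurious local optima. They are not caused by misspecification, boundary constraints, infinite moments or sampling error.

Second, we show that a spurious optimum can err in only one direction. On the half-space where $\beta$ is at least its true value, the negative quasi-log-likelihood increases strictly along every ray from the true parameter. This holds for all innovation laws and in every dimension. The proof replaces the frequency-domain argument by a dissipation inequality in the sense of \citet{willems1972}, applied to random weights.

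Third, we remove the computational difficulty. We give a weighted least squares criterion with a single stationary point, and a two-stage gradient method that computes the QMLE from any starting value. Weighting to avoid moment conditions is an established device \citep{horvath2004,ling2007}. What is new is a choice of weights that also eliminates spurious stationary points.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:spurious} constructs the spurious optima, and Section~\ref{sec:location} locates them. Section~\ref{sec:weighted} develops the weighted criterion, and Section~\ref{sec:conclusion} concludes. The proofs are given in the supplementary material that follows it.

\medskip
\noindent\textit{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm of a matrix, $\|\cdot\|_r$ for the $L^r$ norm of a random variable, and $\preceq$ for the positive semidefinite order. For a positive definite $V$ and symmetric $A,B$, put
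\[
\langle A,B\rangle_V=\Tr(V^{-1}AV^{-1}B)=\vecop(A)^\top(V^{-1}\otimes V^{-1})\vecop(B),
\qquad |A|_V^2=\langle A,A\rangle_V .
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The model}\label{sec:model}

\subsection{Model specification}

Let $\bm x_t\in\R^d$ be adapted to a filtration $\{\mathcal F_t\}$ and satisfy
\begin{equation}\label{eq:model}
\bm x_t=H_t(\bth_0)^{1/2}\bm\eta_t,\qquad
H_t(\bth)=Z_t(\bph)+\beta H_{t-1}(\bth),\qquad
Z_t(\bph)=\sum_{j=1}^p\phi_jZ_{t,j},
\end{equation}
where $\bth=(\bph,\beta)$. The $Z_{t,j}$ are observed, $\mathcal F_{t-1}$-measurable symmetric matrices. The innovations $\bm\eta_t$ are i.i.d.\ with mean zero and covariance $I_d$, and $\bm\eta_t$ is independent of $\mathcal F_{t-1}$. Throughout, $H_t(\bth)=\sum_{k\ge0}\beta^kZ_{t-k}(\bph)$ is the stationary solution of the recursion.

The leading case is GARCH$(1,1)$, where $d=1$, $\bth=(\omega,\alpha,\beta)$ and
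\begin{equation}\label{eq:garch}
h_t(\bth)=\omega+\alpha x_{t-1}^2+\beta h_{t-1}(\bth).
\end{equation}
In this case we write $g_t=h_t(\bth_0)$, $\xi_t=\eta_t^2$ and $\bar\omega=\omega/(1-\beta)$. The scalar BEKK model corresponds to $Z_t(\bph)=\Omega+\alpha\bm x_{t-1}\bm x_{t-1}^\top$. Further ARCH lags, threshold terms and covariates can also be placed in $Z_t(\bph)$.

\subsection{Gaussian quasi-likelihood}

Given observations at times $1,\dots,T$, let $\widetilde H_t(\bth)=\sum_{k=0}^{t-1}\beta^kZ_{t-k}(\bph)$. The QMLE minimizes
\[
L_T(\bth)=\frac1T\sum_{t=1}^T\bigl\{\log\det\widetilde H_t(\bth)+\bm x_t^\top\widetilde H_t(\bth)^{-1}\bm x_t\bigr\}
\]
over a parameter space $\Theta$. The limiting criterion is
\[
L(\bth)=\E\bigl[\log\det H_t(\bth)+\Tr\{H_t(\bth)^{-1}H_t(\bth_0)\}\bigr].
\]
We call $\bth$ a \emph{stationary point} of $f$ on $\Theta$ if $(\bth'-\bth)^\top\nabla f(\bth)\ge0$ for all $\bth'\in\Theta$. This includes all local minimizers, on the boundary as well as in the interior. A stationary point of $L$ other than $\bth_0$ is called \emph{spurious}.

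\subsection{Regularity conditions}

\begin{assumption}\label{ass:main}
\begin{enumerate}
\item $\Theta$ is compact and convex with nonempty interior, and $0\le\beta\le\bar\beta<1$ on $\Theta$. Moreover, $\bth_0\in\Theta$ and $\beta_0>0$.
\item There is an observed, $\mathcal F_{t-1}$-measurable matrix $Z_t^*\succeq I_d$ such that $Z_t(\bph)\succeq cZ_t^*$ on $\Theta$ and $-CZ_t^*\preceq Z_{t,j}\preceq CZ_t^*$ for all $j$.
\item The process $(\bm\eta_t,Z_t^*,Z_{t,1},\dots,Z_{t,p})$ is strictly stationary and ergodic, and $\E\|Z_t^*\|^s<\infty$ for some $s\in(0,1]$.
\item No nontrivial linear combination of $Z_{t,1},\dots,Z_{t,p},H_{t-1}(\bth_0)$ with constant coefficients vanishes almost surely.
\end{enumerate}
\end{assumption}

Condition (iv) gives identification. Indeed, $H_t(\bth)=H_t(\bth_0)$ almost surely implies $Z_t(\bph-\bph_0)+(\beta-\beta_0)H_{t-1}(\bth_0)=0$, and hence $\bth=\bth_0$. Condition (ii) holds for GARCH$(1,1)$ and scalar BEKK with $Z_t^*=I_d+\bm x_{t-1}\bm x_{t-1}^\top$, provided that $\alpha$ and the smallest eigenvalue of the intercept are bounded away from zero. For GARCH$(1,1)$, condition (iii) follows from the strict stationarity condition $\E\log(\beta_0+\alpha_0\xi_t)<0$ \citep{nelson1990a,berkes2003}, and condition (iv) holds when $\xi_t$ is not constant.

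\section{Spurious local optima}\label{sec:spurious}

\subsection{Existence}

This section concerns the GARCH$(1,1)$ model \eqref{eq:garch}.

\begin{theorem}\label{th:spurious}
Let $K,r\ge1$ be integers and let $\delta\in(0,1)$. There exist an innovation law, a parameter $\bth_0$ with positive entries and $\alpha_0+\beta_0<1$, and disjoint compact sets
\[
\mathcal B_1,\dots,\mathcal B_K\subset\{\omega>0,\ \alpha>0,\ \beta>1-\delta,\ \alpha+\beta<1\}\setminus\{\bth_0\}
\]
with the following properties.
\begin{enumerate}
\item The law of $\eta_t$ is a mixture of $K+1$ centered normal laws, has variance one, and lies within total variation distance $\delta$ of $\mathcal N(0,1)$. The stationary solution satisfies $\E|x_t|^{2r}<\infty$.
\item For each $i$, we have $L(\bth_0)<\min_{\mathcal B_i}L<\min_{\partial\mathcal B_i}L$. In particular, $L$ has a spurious local minimizer in the interior of $\mathcal B_i$.
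\item Almost surely, for all large $T$, the sample criterion $L_T$ has a local minimizer in the interior of every $\mathcal B_i$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:spurious} shows that a local optimum of the quasi-likelihood can be inconsistent under the usual assumptions of the asymptotic theory. Imposing $\alpha+\beta<1$ does not help, and no fixed bound on the number of local optima is valid.

The mechanism is a trade-off in the memory $1/(1-\beta)$ of the fitted filter. A longer memory averages out the frequent small shocks. It also prolongs the period during which the filter overshoots after a rare large shock. When the two shock sizes are far apart, these effects balance at a memory much shorter than the true one. Each gap between consecutive variances of the mixture produces one such balance.

\subsection{The role of the innovation law}

The proof lets the true volatility vary slowly, as in the diffusion scaling of \citet{nelson1990b}. It then compares $L-1$ with the \emph{frozen criterion}
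\begin{equation}\label{eq:frozen}
F(\bth)=\E\,\psi(\bar\omega+GS,G),\qquad
\psi(h,G)=\log h+\frac Gh-1,\qquad
S=\alpha\sum_{k\ge0}\beta^k\xi_k,
\end{equation}
where the volatility level $G>0$ is independent of the i.i.d.\ sequence $\{\xi_k\}$. The next result shows that this construction requires a departure from normality.

\begin{proposition}\label{prop:gauss}
If $\eta_t\sim\mathcal N(0,1)$ and $\E G^2<\infty$, then $\nabla F\ne0$ throughout $\{\omega>0,\ \alpha>0,\ 0<\beta<1\}$.
\end{proposition}

\begin{remark}
Proposition~\ref{prop:gauss} concerns $F$ rather than $L$. We do not know whether $L$ can have a spurious local minimizer when the innovations are exactly normal. By Theorem~\ref{th:spurious}, uniqueness in that case would not survive arbitrarily small contamination. The theorem is an existence result built on very rare shocks, and it does not measure how often the phenomenon occurs in data.
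\end{remark}

\section{Location of the stationary points}\label{sec:location}

We now return to the general model \eqref{eq:model}.

\begin{theorem}\label{th:onesided}
Under Assumption~\ref{ass:main}, every $\bth\in\Theta$ with $\beta\ge\beta_0$ satisfies
\[
(\bth-\bth_0)^\top\nabla L(\bth)\ \ge\ \frac12\,\E\,|H_t(\bth)-H_t(\bth_0)|^2_{H_t(\bth)} .
\]
The right-hand side is positive unless $\bth=\bth_0$. Hence every spurious stationary point has $\beta<\beta_0$.
\end{theorem}

The reason is that $H_{t+1}(\bth)\succeq\beta H_t(\bth)$. The Kronecker weight $H_t^{-1}\otimes H_t^{-1}$ in the score can therefore grow by at most a factor $\beta^{-2}$ per period. When $\beta\ge\beta_0$, this is slow enough to preserve the positivity that drives the linear theory. Since $\delta$ is arbitrary in Theorem~\ref{th:spurious}, the threshold $\beta_0$ cannot be replaced by a fixed fraction of $\beta_0$ for all innovation laws.

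For a given law, the region free of spurious points is larger. In the GARCH$(1,1)$ model, define
\[
\beta_*=\inf\bigl\{\beta>0:\ \beta_0^2\,\E(\beta+\alpha_0\xi_t)^{-2}<1\bigr\}.
\]
The inequality in braces holds at $\beta=\beta_0$, so $\beta_*<\beta_0$ by continuity.

\begin{proposition}\label{prop:refined}
In the GARCH$(1,1)$ model under Assumption~\ref{ass:main}, we have $(\bth-\bth_0)^\top\nabla L(\bth)>0$ for every $\bth\in\Theta\setminus\{\bth_0\}$ with $\beta>\beta_*$. In particular, if $\beta_0^2\,\E\xi_t^{-2}\le\alpha_0^2$, then there is no spurious stationary point with $\beta>0$.
\end{proposition}

These statements carry over to the sample criterion.

\begin{corollary}\label{cor:largest}
Under Assumption~\ref{ass:main}, there is $\beta_1<\beta_0$ such that, almost surely for all large $T$, the criterion $L_T$ has exactly one stationary point $\widehat{\bth}_T$ with $\beta\ge\beta_1$. This point is the QMLE, and $\widehat{\bth}_T\to\bth_0$ almost surely. For GARCH$(1,1)$, any $\beta_1\in(\beta_*,\beta_0)$ may be used.
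\end{corollary}

Thus, in large samples, ranking the stationary points by $\beta$ selects the same estimate as ranking them by likelihood.

\section{A weighted criterion and global convergence}\label{sec:weighted}

The proof of Theorem~\ref{th:onesided} breaks down for $\beta<\beta_0$ because the weights then forget the past too quickly. We therefore use weights with a longer memory than any model in $\Theta$. Fix $\beta_w\in(\bar\beta,1)$, and define
\[
\widetilde W_t=\sum_{k=0}^{t-1}\beta_w^kZ_{t-k}^*,\qquad
M_T(\bth)=\frac1{2T}\sum_{t=1}^T\bigl|\bm x_t\bm x_t^\top-\widetilde H_t(\bth)\bigr|_{\widetilde W_t}^2 .
\]
Let $\Pi_\Theta$ be the Euclidean projection onto $\Theta$. By gradient descent on $f$ with step $\tau$ we mean iteration of the map $\bth\mapsto\Pi_\Theta\{\bth-\tau\nabla f(\bth)\}$.

\begin{theorem}\label{th:weighted}
Under Assumption~\ref{ass:main}, there are nonrandom constants $\tau_0,c_0,r_0>0$ such that the following hold almost surely for all large $T$ and all $\tau\in(0,\tau_0]$.
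\begin{enumerate}
\item $M_T$ has exactly one stationary point $\widetilde{\bth}_T$ on $\Theta$.
\item From every starting value in $\Theta$, each step of gradient descent on $M_T$ multiplies the distance to $\widetilde{\bth}_T$ by at most $1-c_0\tau$.
\item From every starting value in $\Theta$ within distance $r_0$ of $\widetilde{\bth}_T$, each step of gradient descent on $L_T$ multiplies the distance to the QMLE $\widehat{\bth}_T$ by at most $1-c_0\tau$.
\end{enumerate}
Moreover, $\widetilde{\bth}_T\to\bth_0$ almost surely. If $\E|\bm\eta_t|^4<\infty$, then $\widetilde{\bth}_T-\bth_0=O_p(T^{-1/2})$.
\end{theorem}

Running (ii) and then (iii) with a fixed step computes the QMLE to accuracy $\epsilon$ in $O\{\log(1/\epsilon)\}$ passes through the data, whatever the starting value. The output is the QMLE itself, so no efficiency is lost. The result covers the processes of Theorem~\ref{th:spurious}, as well as strictly stationary GARCH$(1,1)$ processes with infinite variance.

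\section{Conclusion}\label{sec:conclusion}

The ARMA uniqueness theorem does not extend to the GARCH quasi-likelihood. A correctly specified GARCH$(1,1)$ model can have arbitrarily many spurious local optima in the limit. All of them understate $\beta$, and a preliminary fit with long-memory weights avoids them.

Two questions are left open. One is whether exactly normal innovations exclude spurious optima in the remaining range $\beta\le\beta_*$. The other is whether the results of Sections~\ref{sec:location} and~\ref{sec:weighted} have analogues for several GARCH lags or a matrix-valued GARCH coefficient.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proofs for Section~\ref{sec:spurious}}

\subsection*{Proof of Theorem~\ref{th:spurious}}

\noindent\textit{Step 1: the innovation law and the sets $\mathcal B_i$.}
Fix $w\in(0,1/(2K))$ so small that $\mathcal N(0,1-Kw)$ is within total variation distance $\delta/2$ of $\mathcal N(0,1)$. For $1\le i\le K$, define
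\[
\mu_i=1-(K-i+1)w\in(1/2,1),\qquad
\kappa_1=2\mu_1^2,\qquad c_i=\frac{w\kappa_i}{8\mu_i^2},\qquad \kappa_{i+1}=3wc_i .
\]
For a large number $R$, put
\[
B_i=c_iR^i,\quad p_i=\frac w{B_i}\quad(1\le i\le K),\qquad
p_0=1-\sum_{i=1}^Kp_i,\quad B_0=\frac{\mu_1}{p_0},\qquad
\eps=\frac{\log R}{\sqrt R}.
\]
Let $\eta=B_J^{1/2}\zeta$, where $\mathbb P(J=j)=p_j$ and $\zeta\sim\mathcal N(0,1)$ is independent of $J$. Then $\E\eta^2=\mu_1+Kw=1$. As $R\to\infty$ we have $p_0\to1$ and $B_0\to1-Kw$, so the total variation requirement holds for large $R$.

Let $\mathcal Q=[1/8,3/8]\times[1/2,2]\times[-1,1]$. Define $\mathcal B_i$ as the image of $\mathcal Q$ under the map $(b,z,y)\mapsto\bth$ given by
\begin{equation}\label{eq:box}
\alpha=\frac{2\mu_i}{\kappa_i}\,z\,\eps R^{1-i},\qquad
1-\beta=\frac{\mu_i\alpha}{b},\qquad
\bar\omega=1-b+y\sqrt\eps .
\end{equation}
This map is a diffeomorphism on a neighborhood of $\mathcal Q$. For large $R$, the sets $\mathcal B_i$ are disjoint, and on each of them $\beta>1-\delta$ and $1/2\le\bar\omega\le1$. Also $\alpha+\beta<1$, because $b<\mu_i$.

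Put $v=4\eps/3$. In Steps 2--4, $G>0$ is any random variable with
\begin{equation}\label{eq:G}
\E G=1,\qquad \Var(G)=v,\qquad \E(G-1)^4\le13v^2 .
\end{equation}
We will prove that, as $R\to\infty$, uniformly over $\mathcal Q$, over $i$ and over such $G$,
\begin{equation}\label{eq:limit}
\frac{F(\bth)}{\eps}\ \longrightarrow\
\Psi(b,z,y):=\frac23\Bigl(b-\frac14\Bigr)^2+\frac{b(z-1)^2}{2z}+\frac{y^2}2-\frac1{24}.
\end{equation}
All $O$ and $o$ terms in Steps 2--4 are uniform in this sense.

Fix $i$, and split $\xi=\eta^2$ into $\xi^-=\xi\mathbf 1\{J<i\}$ and $\xi^+=\xi\mathbf 1\{J\ge i\}$. Split $S=S^-+S^+$ in \eqref{eq:frozen} accordingly, and put
\[
h^-=\bar\omega+GS^-\ge1/2,\qquad h=h^-+GS^+,\qquad n=(1-\beta)^{-1}.
\]

\medskip
\noindent\textit{Step 2: the frequent shocks.}
We have $\E\xi^-=\mu_i$, and $\E(\xi^-)^2=3\sum_{j<i}p_jB_j^2$. Hence
\[
\Var(\xi^-)=\{\kappa_i+o(1)\}R^{i-1},\qquad \E(\xi^-)^4=O(R^{3(i-1)}).
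\]
By \eqref{eq:box} and independence,
\[
\E S^-=b,\qquad
\Var(S^-)=\frac{\alpha^2\Var(\xi^-)}{1-\beta^2}=bz\eps+o(\eps),
\]
\[
\E(S^--b)^4\le3\Var(S^-)^2+C\alpha^4nR^{3(i-1)}=O(\eps^2).
\]
Write $\gamma=G-1$ and $u=h^--1=y\sqrt\eps+b\gamma+G(S^--b)$. Then $\E u^4=O(\eps^2)$ by \eqref{eq:G}. Since $u\ge-1/2$, Taylor's formula gives
\[
\psi(h^-,G)=\gamma-\gamma u+u^2/2+O(|u|^3+|\gamma|u^2).
\]
The remainder has expectation $O(\eps^{3/2})$. Furthermore, $\E\gamma u=bv$ and $\E u^2=y^2\eps+b^2v+(1+v)\Var(S^-)$. Therefore
\begin{equation}\label{eq:lo}
\E\psi(h^-,G)=\eps\Bigl(\frac23b^2-\frac43b+\frac{y^2}2+\frac{bz}2\Bigr)+o(\eps).
\end{equation}

\medskip
\noindent\textit{Step 3: the rare shocks.}
By \eqref{eq:box} and the choice of $c_i$,
\begin{equation}\label{eq:rates}
p_in=\frac{4b}{z\eps R}=\frac{4b}{z}\,\frac{\eps}{\log^2R},\qquad
\log(\alpha B_i)=\{1/2+o(1)\}\log R .
\end{equation}
Comparison of sums with integrals gives, uniformly in $a>0$ and $\beta\in[1/2,1)$,
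\[
\sum_{k\ge0}\log(1+a\beta^k)=\frac{\frac12\log_+^2a+O(1+\log_+a)}{\log(1/\beta)},\qquad
\sum_{k\ge0}\min(1,a\beta^k)\le Cn(1+\log_+a),
\]
where $\log_+a=\max(\log a,0)$. We apply these formulas with $a=\alpha B_j\zeta^2$. Note that $\log(1/\beta)\sim1/n$, and that $p_j=O(p_i/R)$ for $j>i$. The functions $\min(1,\cdot)$ and $\log(1+\cdot)$ are subadditive, so \eqref{eq:rates} yields
\begin{equation}\label{eq:min}
\E\min(1,S^+)=O(p_in\log R)=o(\eps)
\end{equation}
and
\[
\E\log(1+S^+)\le\{1+o(1)\}\,\frac{p_in\log^2R}{8}=\frac{b\eps}{2z}+o(\eps).
\]
For the reverse inequality, retain only the smallest lag $k$ at which $J_k=i$. This lag equals $k$ with probability $p_i(1-p_i)^k$. With $N=\lceil n\log R\rceil$, we obtain
\[
\E\log(1+S^+)\ge p_i(1-p_iN)\sum_{k<N}\E\log(1+\alpha B_i\zeta^2\beta^k).
\]
Here $p_iN\to0$, and the omitted terms $k\ge N$ sum to at most $n\alpha B_i/R=o(n)$. Consequently,
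\begin{equation}\label{eq:log}
\E\log(1+S^+)=\frac{b\eps}{2z}+o(\eps).
\end{equation}

\medskip
\noindent\textit{Step 4: combining the two parts.}
With $\rho=G/h^-$,
\[
\psi(h,G)-\psi(h^-,G)=\log(1+\rho S^+)+G(1/h-1/h^-).
\]
The last term is at most $4G(1+G)\min(1,S^+)$ in absolute value. Its expectation is $o(\eps)$ by \eqref{eq:min}, because $G$ is independent of $S^+$.

For the first term we use the inequality
\begin{equation}\label{eq:elem}
\log(1+a\varsigma)\le\log(1+\varsigma)+a\min(1,\varsigma),\qquad a\ge1,\ \varsigma\ge0 .
\end{equation}
Since $\rho\le1+2G$, it gives $\E\log(1+\rho S^+)\le\E\log(1+S^+)+o(\eps)$.

For a lower bound, condition on the sequence $\{\xi_k^+\}$. The $\xi_k^-$ remain independent. Their conditional first and second moments are at most $1/\mathbb P(J<i)=1+o(1)$ times the unconditional ones. Thus $S^-$ has conditional mean at most $1/2$ and conditional variance $O(\eps)$. By Chebyshev's inequality, the event $\{G\ge1/2,\ S^-\le1\}$ has conditional probability $1-O(\eps)$. On this event $\rho=(\bar\omega/G+S^-)^{-1}\ge1/3$. Hence, by \eqref{eq:elem} and \eqref{eq:min},
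\[
\E\log(1+\rho S^+)\ge\{1-O(\eps)\}\,\E\log(1+S^+/3)\ge\E\log(1+S^+)-o(\eps).
\]
Adding \eqref{eq:lo} and \eqref{eq:log} now proves \eqref{eq:limit}.

On $\partial\mathcal Q$, the function $\Psi$ exceeds $\Psi(1/4,1,0)$ by at least $1/96$. We may therefore fix $R$ so large that, for every $G$ satisfying \eqref{eq:G} and every $i$,
\begin{equation}\label{eq:gap}
\min_{\partial\mathcal B_i}F-\min_{\mathcal B_i}F\ge\eps/100 .
\end{equation}
We also take $R$ so large that $v\le\min(1/24,1/r)$. From now on, constants may depend on $R$.

\medskip
\noindent\textit{Step 5: the true parameter.}
Let $\sigma^2=\Var(\xi)$. For small $\lambda>0$, set
\[
\omega_0=\lambda,\qquad
\alpha_0^2=\frac{v(2\lambda-\lambda^2)}{(1+v)\sigma^2},\qquad
\beta_0=1-\lambda-\alpha_0 ,
\]
with $\alpha_0>0$. For each integer $k\le\max(4,r)$,
\[
\E(\beta_0+\alpha_0\xi)^k=1-k\lambda+k(k-1)\frac{v}{1+v}\lambda+O(\lambda^{3/2}),
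\]
which is less than one for small $\lambda$. The stationary solution is
\[
g_t=\omega_0\sum_{j\ge0}\prod_{l=1}^j(\beta_0+\alpha_0\xi_{t-l}).
\]
By Minkowski's inequality it has finite moments up to order $\max(4,r)$. This completes the proof of (i).

We check that $g_t$ satisfies \eqref{eq:G}. Clearly $\E g_t=1$, and $\gamma_t=g_t-1$ obeys
\begin{equation}\label{eq:gam}
\gamma_{t+1}=(1-\lambda)\gamma_t+\alpha_0g_t(\xi_t-1).
\end{equation}
Taking second moments gives $\E\gamma_t^2=v$. Let $m_4=\E\gamma_t^4$. Take fourth moments in \eqref{eq:gam}, and use $1-(1-\lambda)^4\ge3\lambda$, $\alpha_0^2\sigma^2\le2v\lambda$ and $\E\gamma_t^2g_t^2\le2(v+m_4)$. This gives
\[
3m_4\le24v(v+m_4)+O(\lambda^{1/2})(1+m_4).
\]
Since $v\le1/24$, it follows that $m_4\le13v^2$ for small $\lambda$.

\medskip
\noindent\textit{Step 6: from $F$ to $L$ and $L_T$.}
Let $F$ be defined with $G$ distributed as $g_t$. By \eqref{eq:gam}, $\|g_{t+1}-g_t\|_2\le C\lambda^{1/2}$. Let $\beta'<1$ be the largest value of $\beta$ on $\bigcup_i\mathcal B_i$. For an integer $m$, put
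\[
G=g_{t-m},\qquad h^\circ=\bar\omega+G\alpha\sum_{k<m}\beta^k\xi_{t-1-k}.
\]
The variable $G$ is independent of $\xi_{t-m},\dots,\xi_{t-1}$. Recall that $h_t(\bth)=\bar\omega+\alpha\sum_{k\ge0}\beta^kg_{t-1-k}\xi_{t-1-k}$. For $k<m$, the difference $g_{t-1-k}-G$ is independent of $\xi_{t-1-k}$. Hence, uniformly on $\bigcup_i\mathcal B_i$,
\[
\|g_t-G\|_2+\|h_t(\bth)-h^\circ\|_2\le C\{m\lambda^{1/2}+(\beta')^m\}.
\]
For $h,h^\circ\ge1/2$,
\[
|\psi(h,g)-\psi(h^\circ,G)|\le2|g-G|+(2+4G)|h-h^\circ| .
\]
The same bound shows that $|\E\psi(h^\circ,G)-F(\bth)|\le C(\beta')^m$. Since $L(\bth)-1=\E\psi\{h_t(\bth),g_t\}$, we conclude that
\[
\sup_{\bigcup_i\mathcal B_i}|L-1-F|\le C\{m\lambda^{1/2}+(\beta')^m\}.
\]
Choose first $m$ and then $\lambda$ so that this is below $\eps/400$ and $\beta_0>\beta'$. Then $\bth_0\notin\bigcup_i\mathcal B_i$, and \eqref{eq:gap} gives $\min_{\mathcal B_i}L<\min_{\partial\mathcal B_i}L$. The function $h\mapsto\psi(h,g)$ has its only minimum at $h=g$. By identification, $L(\bth)>L(\bth_0)$ for $\bth\ne\bth_0$. This proves (ii).

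Finally, $\E x_t^2<\infty$ and $h_t(\bth)\ge1/2$ on $\mathcal B_i$. The ergodic theorem for continuous random functions therefore applies on $\mathcal B_i$, and the effect of the initial values decays geometrically. Thus $L_T\to L$ uniformly on $\mathcal B_i$ almost surely, and (iii) follows from (ii). \qed

\subsection*{Proof of Proposition~\ref{prop:gauss}}

Use the coordinates $(\bar\omega,\alpha,\beta)$. Put $a_k=\alpha\beta^k$, $q=\bar\omega/G+S$ and $\Lambda(u)=\E e^{-uq}$. The derivative of $\psi(\bar\omega+GS,G)$ with respect to $S$ is
\[
q^{-1}-q^{-2}=\int_0^\infty(1-u)e^{-uq}\,du .
\]
For $\chi^2_1$ variables, $\E(\xi_ke^{-uq})=\Lambda(u)/(1+2ua_k)$. Since $1/q\le G/\bar\omega$ and $\E G^2<\infty$, we may differentiate under the expectation and apply Fubini's theorem. This gives
\[
\alpha\,\partial_\alpha F=\int_0^\infty(1-u)\Lambda N_0\,du,\qquad
\beta\,\partial_\beta F=\int_0^\infty(1-u)\Lambda N_1\,du,
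\]
where $N_j(u)=\sum_{k\ge0}k^j/(a_k^{-1}+2u)$.

For $u'>u$, the ratio $(a_k^{-1}+2u)/(a_k^{-1}+2u')$ is strictly increasing in $k$. Hence the weighted mean $\bar k(u)=N_1(u)/N_0(u)$ is strictly increasing in $u$. If $\partial_\alpha F=0$, then
\[
\beta\,\partial_\beta F=\int_0^\infty(1-u)\{\bar k(u)-\bar k(1)\}\Lambda N_0\,du<0 . \tag*{\qed}
\]

\section{Auxiliary lemmas}

Assumption~\ref{ass:main} is in force from here on. The first lemma is a random-weight version of the positive realness of a first-order filter.

\begin{lemma}\label{lem:passive}
Let $0\le a\le a'<1$ with $a'>0$. Let $(V_t,P_t,Q_t)$ be a stationary sequence of $\mathcal F_{t-1}$-measurable symmetric matrices, with $V_t$ positive definite and $\E(|P_t|_{V_t}^2+|Q_t|_{V_t}^2)<\infty$. Suppose that
\[
P_t-aP_{t-1}=Q_t-a'Q_{t-1},
\]
and that every $\mathcal F_{t-1}$-measurable symmetric matrix $A$ satisfies
\begin{equation}\label{eq:slow}
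(a')^2\,\E\bigl(|A|_{V_{t+1}}^2\bigm|\mathcal F_{t-1}\bigr)\le|A|_{V_t}^2 .
\end{equation}
Then $\E\langle P_t,Q_t\rangle_{V_t}\ge\frac12\E|P_t|_{V_t}^2$. Condition \eqref{eq:slow} holds whenever $V_{t+1}\succeq a'V_t$.
\end{lemma}

\begin{proof}
Put $Y_t=Q_t-P_t$ and $\Delta=a'-a$. Then $Y_{t+1}=a'Y_t+\Delta P_t$, which is $\mathcal F_{t-1}$-measurable. If $\Delta=0$, stationarity forces $Y_t=0$ and the claim is immediate. Otherwise, stationarity and \eqref{eq:slow} give
\begin{align*}
(a')^2\E|Y_t|_{V_t}^2&=(a')^2\E|Y_{t+1}|_{V_{t+1}}^2\le\E|Y_{t+1}|_{V_t}^2\\
&=(a')^2\E|Y_t|_{V_t}^2+2a'\Delta\,\E\langle Y_t,P_t\rangle_{V_t}+\Delta^2\E|P_t|_{V_t}^2 .
\end{align*}
Thus $\E\langle Y_t,P_t\rangle_{V_t}\ge-\{\Delta/(2a')\}\E|P_t|^2_{V_t}$, and the claim follows from $\Delta\le a'$.

If $V_{t+1}\succeq a'V_t$, then $0\preceq a'V_{t+1}^{-1}\preceq V_t^{-1}$. This order passes to Kronecker squares, which proves \eqref{eq:slow}.
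\end{proof}

For the next lemma, put $\Theta(\beta_1)=\{\bth\in\Theta:\beta\ge\beta_1\}$ and
\[
\Gamma_t(\beta_1)=\sup_{\bth\in\Theta(\beta_1)}|H_t(\bth_0)|_{H_t(\bth)},\qquad
W_t=\sum_{k\ge0}\beta_w^kZ^*_{t-k},\qquad
M(\bth)=\tfrac12\E|H_t(\bth)-H_t(\bth_0)|_{W_t}^2 .
\]
Derivatives at boundary points are understood as continuous extensions. The proof uses the fractional moment device of \citet{berkes2003} and \citet{francq2004}.

\begin{lemma}\label{lem:dom}
\begin{enumerate}
\item $\E\Gamma_t(\beta_1)^2<\infty$ for some $\beta_1\in(0,\beta_0)$.
\item For any such $\beta_1$, the function $L$ is twice continuously differentiable on $\Theta(\beta_1)$, with
\begin{equation}\label{eq:grad}
\partial_jL(\bth)=\E\langle H_t(\bth)-H_t(\bth_0),\,\partial_jH_t(\bth)\rangle_{V_t},\qquad V_t=H_t(\bth).
\end{equation}
Both arguments of this inner product have square-integrable norms, and $\nabla^2L(\bth_0)$ is positive definite. The first two derivatives of $L_T$ converge to those of $L$, uniformly on $\Theta(\beta_1)$ and almost surely.
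\item The conclusions of \textup{(ii)} hold for $M$ and $M_T$ on all of $\Theta$, with $V_t=W_t$. If $\E|\bm\eta_t|^4<\infty$, then $\nabla M_T(\bth_0)=O_p(T^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Theta$ we have $H_t(\bth)\succeq c\sum_k\beta^kZ^*_{t-k}\succeq cI_d$. Hence, for every $m\ge1$,
\begin{equation}\label{eq:frac}
|\beta^kZ^*_{t-k}|_{H_t(\bth)}\le C\min(1,\beta^k\|Z^*_{t-k}\|)\le C(\beta^k\|Z^*_{t-k}\|)^{s/m}.
\end{equation}

(i) We have $H_t(\bth_0)\preceq C\sum_k\beta_0^kZ^*_{t-k}$, and $H_t(\bth)\succeq c\sum_k\beta_1^kZ^*_{t-k}$ on $\Theta(\beta_1)$. The argument for \eqref{eq:frac} with $m=2$ gives
\[
\|\Gamma_t(\beta_1)\|_2\le C\sum_{k\ge0}(\beta_0/\beta_1)^k\beta_1^{ks/2}.
\]
This is finite when $\beta_1$ is close enough to $\beta_0$.

(ii) On $\Theta(\beta_1)$, each derivative of $H_t(\bth)$ of order at most two lies between the matrices $\pm C\sum_k(k+1)^2\beta^kZ^*_{t-k}$. Let $D_t$ be the supremum over $\Theta(\beta_1)$ of the $|\cdot|_{H_t(\bth)}$ norms of these derivatives. By \eqref{eq:frac}, $D_t$ has moments of all orders.

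The gradient of $\log\det H_t+\bm x_t^\top H_t^{-1}\bm x_t$ has entries $\langle H_t-\bm x_t\bm x_t^\top,\partial_jH_t\rangle_{H_t}$. These entries and their derivatives are bounded by
\[
C\{1+\Gamma_t(\beta_1)|\bm\eta_t|^2\}(1+D_t)^2 .
\]
The bound is integrable, because $\bm\eta_t$ is independent of $\mathcal F_{t-1}$. This gives \eqref{eq:grad} and the smoothness of $L$. By the ergodic theorem for continuous random functions, it also gives uniform convergence when $H_t$ is used in place of $\widetilde H_t$.

The difference $H_t-\widetilde H_t$ and its first two derivatives are bounded on $\Theta$ by $\varrho^t$ times an almost surely finite variable, for some $\varrho<1$. Both matrices dominate $cI_d$. Hence the effect of this difference on the $t$th summand and on its first two derivatives is $O(\varrho^t)$ times a stationary variable with a finite fractional moment. These errors are almost surely summable by the Borel--Cantelli lemma. Their total effect on the averages is therefore $O(1/T)$, uniformly on $\Theta$.

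Finally, $\bm a^\top\nabla^2L(\bth_0)\bm a=\E|U_t|_{H_t(\bth_0)}^2$, where $U_t$ is the derivative of $H_t$ at $\bth_0$ in the direction $\bm a=(\bm a_\phi,a_\beta)$. If $U_t=0$ almost surely, the differentiated recursion gives $Z_t(\bm a_\phi)+a_\beta H_{t-1}(\bth_0)=0$. Assumption~\ref{ass:main}(iv) then gives $\bm a=\bm 0$.

(iii) Since $\beta_w>\bar\beta$, the matrix $H_t(\bth)$ and its first two derivatives lie between $\pm CW_t$ on all of $\Theta$. Also $|\bm x_t\bm x_t^\top|_{W_t}\le C|\bm\eta_t|^2$. The derivatives of the stationary summands are thus bounded by $C(1+|\bm\eta_t|^2)$, and the argument in (ii) applies. Up to an $O(1/T)$ error, $\nabla M_T(\bth_0)$ is an average of stationary martingale differences with this bound. The last claim follows.
\end{proof}

\begin{lemma}\label{lem:det}
Let $\mathcal K$ be compact and convex, with $\bth_0\in\mathcal K$, and let $f$ and $f_T$ be twice continuously differentiable on $\mathcal K$. Suppose that $\nabla f(\bth_0)=0$, that $\nabla^2f(\bth_0)$ is positive definite, and that $(\bth-\bth_0)^\top\nabla f(\bth)>0$ for $\bth\ne\bth_0$. Suppose also that the first two derivatives of $f_T$ converge uniformly to those of $f$.

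Then, for large $T$, the function $f_T$ has exactly one stationary point $\bth_T$ on $\mathcal K$, and $|\bth_T-\bth_0|\le C|\nabla f_T(\bth_0)|$. Moreover,
\begin{equation}\label{eq:contract}
|\bth-\bth_T-\tau\{\nabla f_T(\bth)-\nabla f_T(\bth_T)\}|\le(1-c\tau)|\bth-\bth_T|
\end{equation}
for all $\bth\in\mathcal K$ and $0<\tau\le\tau_0$. The constants $c,C,\tau_0$ depend only on $f$ and $\mathcal K$.
\end{lemma}

\begin{proof}
Choose a closed ball $\mathcal U$ around $\bth_0$ such that $\nabla^2f_T\succeq cI$ on $\mathcal U\cap\mathcal K$ for large $T$. On $\mathcal K\setminus\mathcal U$, the function $(\bth-\bth_0)^\top\nabla f(\bth)$ is bounded below by a positive constant. The same is then true with $f_T$ in place of $f$, so every stationary point of $f_T$ lies in $\mathcal U$. One exists by compactness, and it is unique by strong convexity. In addition,
\[
c|\bth_T-\bth_0|^2\le(\bth_T-\bth_0)^\top\{\nabla f_T(\bth_T)-\nabla f_T(\bth_0)\}\le|\bth_T-\bth_0|\,|\nabla f_T(\bth_0)| .
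\]
In particular, $\bth_T\to\bth_0$ and $\nabla f_T(\bth_T)\to0$.

We next claim that, for large $T$ and all $\bth\in\mathcal K$,
\[
(\bth-\bth_T)^\top\{\nabla f_T(\bth)-\nabla f_T(\bth_T)\}\ge c|\bth-\bth_T|^2 .
\]
On $\mathcal U$ this is strong convexity. Outside $\mathcal U$, the left-hand side converges uniformly to $(\bth-\bth_0)^\top\nabla f(\bth)$, and $\mathcal K$ is bounded. The gradients $\nabla f_T$ are uniformly Lipschitz, so expanding the square of the left-hand side of \eqref{eq:contract} finishes the proof.
\end{proof}

\section{Proofs for Sections~\ref{sec:location} and~\ref{sec:weighted}}

For $\bth\in\Theta$, let $E_t=H_t(\bth)-H_t(\bth_0)$, and let $U_t$ be the derivative of $H_t$ at $\bth$ in the direction $\bth-\bth_0$. Subtracting and differentiating the recursion in \eqref{eq:model} gives
\begin{equation}\label{eq:key}
E_t-\beta_0E_{t-1}=Z_t(\bph-\bph_0)+(\beta-\beta_0)H_{t-1}(\bth)=U_t-\beta U_{t-1}.
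\end{equation}
By stationarity, $U_t=0$ almost surely implies $E_t=0$ almost surely, and the latter implies $\bth=\bth_0$. By \eqref{eq:grad}, the quantity $\E\langle E_t,U_t\rangle_{V_t}$ equals $(\bth-\bth_0)^\top\nabla L(\bth)$ when $V_t=H_t(\bth)$. It equals $(\bth-\bth_0)^\top\nabla M(\bth)$ when $V_t=W_t$.

\subsection*{Proof of Theorem~\ref{th:onesided}}

Apply Lemma~\ref{lem:passive} to \eqref{eq:key} with $(P_t,a)=(E_t,\beta_0)$, $(Q_t,a')=(U_t,\beta)$ and $V_t=H_t(\bth)$. Condition \eqref{eq:slow} holds because $H_{t+1}(\bth)\succeq\beta H_t(\bth)$, and Lemma~\ref{lem:dom} supplies the integrability. A stationary point satisfies $(\bth-\bth_0)^\top\nabla L(\bth)\le0$, which gives the last assertion. \qed

\subsection*{Proof of Proposition~\ref{prop:refined}}

By Theorem~\ref{th:onesided}, we may assume that $\beta_*<\beta<\beta_0$. Let $\omega,\alpha>0$ be arbitrary, and write $h_t=h_t(\bth)$ and $y_t=\bar\omega/h_t\in(0,1]$. Since $\beta<\beta_0$,
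\[
\alpha g_t\ge\alpha\alpha_0\sum_{k\ge0}\beta^kx_{t-1-k}^2=\alpha_0(h_t-\bar\omega).
\]
Substituting this in $h_{t+1}=\omega+\beta h_t+\alpha g_t\xi_t$ gives
\[
h_{t+1}/h_t\ge y_t+(1-y_t)(\beta+\alpha_0\xi_t).
\]
By the convexity of $a\mapsto a^{-2}$,
\begin{equation}\label{eq:cond}
\beta_0^2\,\E\{(h_t/h_{t+1})^2\mid\mathcal F_{t-1}\}\le\varrho:=\max\{\beta_0^2,\ \beta_0^2\,\E(\beta+\alpha_0\xi_t)^{-2}\}<1 .
\end{equation}
Iterating \eqref{eq:cond} gives $\|\beta_0^kh_{t-k}/h_t\|_2\le\varrho^{k/2}$. As $g_t\le C\sum_k\beta_0^kh_{t-k}$, it follows that $\|g_t/h_t\|_2<\infty$.

Take any $\beta_1\in(\beta_*,\beta_0)$ and apply this conclusion at the parameter $(1,1,\beta_1)$. Since $h_t(\bth)\ge c\,h_t(1,1,\beta_1)$ on $\Theta(\beta_1)$, we obtain $\E\Gamma_t(\beta_1)^2<\infty$. Lemma~\ref{lem:dom}(ii) therefore applies on $\Theta(\beta_1)$.

Now use Lemma~\ref{lem:passive} with $(P_t,a)=(U_t,\beta)$, $(Q_t,a')=(E_t,\beta_0)$ and $V_t=h_t$. Condition \eqref{eq:slow} follows from \eqref{eq:cond}. We get
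\[
(\bth-\bth_0)^\top\nabla L(\bth)\ge\tfrac12\E(U_t/h_t)^2>0 .
\]
Finally, $\beta_0^2\,\E\xi_t^{-2}\le\alpha_0^2$ implies $\beta_*=0$. \qed

\subsection*{Proof of Corollary~\ref{cor:largest}}

Since $\nabla L(\bth_0)=0$ and $\nabla^2L(\bth_0)$ is positive definite, $(\bth-\bth_0)^\top\nabla L(\bth)$ is positive on a punctured neighborhood of $\bth_0$. By Theorem~\ref{th:onesided}, it is also positive on the rest of $\Theta(\beta_0)$. By continuity and compactness, it is positive on $\Theta(\beta_1)\setminus\{\bth_0\}$ for some $\beta_1<\beta_0$ as in Lemma~\ref{lem:dom}(i). For GARCH$(1,1)$, Proposition~\ref{prop:refined} and its proof allow any $\beta_1\in(\beta_*,\beta_0)$.

Lemmas~\ref{lem:dom} and~\ref{lem:det} now give a unique stationary point $\widehat{\bth}_T$ of $L_T$ on $\Theta(\beta_1)$, and $\widehat{\bth}_T\to\bth_0$. The constraint $\beta\ge\beta_1$ is eventually inactive at $\widehat{\bth}_T$, so this point is stationary on $\Theta$. Conversely, any stationary point on $\Theta$ with $\beta\ge\beta_1$ is stationary on $\Theta(\beta_1)$ and so equals $\widehat{\bth}_T$.

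It remains to identify $\widehat{\bth}_T$ with the QMLE, for which we use the standard Wald argument. The stationary summands of $L_T$ are continuous in $\bth$ and bounded below by a constant. Moreover, $L(\bth_0)<\infty$, and $L(\bth)>L(\bth_0)$ for $\bth\ne\bth_0$ by identification. By monotone convergence, each $\bth\ne\bth_0$ has a neighborhood on which the infimum of a summand has expectation greater than $L(\bth_0)$. The ergodic theorem, a finite covering and the truncation bound in the proof of Lemma~\ref{lem:dom} show that every global minimizer of $L_T$ tends to $\bth_0$ almost surely. Such a minimizer is a stationary point and eventually has $\beta\ge\beta_1$, so it equals $\widehat{\bth}_T$. \qed

\subsection*{Proof of Theorem~\ref{th:weighted}}

We have $W_{t+1}\succeq\beta_wW_t\succeq\max(\beta,\beta_0)W_t$. Hence Lemma~\ref{lem:passive} applies to \eqref{eq:key} with $V_t=W_t$ for every $\bth\in\Theta$. Take $P_t=E_t$ if $\beta\ge\beta_0$, and $P_t=U_t$ otherwise. For $\bth\ne\bth_0$ this gives
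\[
(\bth-\bth_0)^\top\nabla M(\bth)\ge\tfrac12\min\bigl(\E|E_t|_{W_t}^2,\ \E|U_t|_{W_t}^2\bigr)>0 .
\]
Lemma~\ref{lem:dom}(iii) and Lemma~\ref{lem:det} with $\mathcal K=\Theta$ then yield (i), the consistency of $\widetilde{\bth}_T$, and its rate.

A stationary point on $\Theta$ is a fixed point of the gradient descent map, and $\Pi_\Theta$ is nonexpansive. Thus \eqref{eq:contract} proves (ii).

For (iii), take $r_0=(\beta_0-\beta_1)/4$, with $\beta_1$ as in Corollary~\ref{cor:largest}. For large $T$, the starting value is within $2r_0$ of $\widehat{\bth}_T$. Every point of $\Theta$ within that distance of $\widehat{\bth}_T$ lies in $\Theta(\beta_1)$, where \eqref{eq:contract} holds for $L_T$. Each step therefore contracts the distance to $\widehat{\bth}_T$ and keeps the iterate in this set. \qed

\end{document}
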